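\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{question}[prop]{Question}
\newtheorem{conjecture}[prop]{Conjecture}

\begin{document}

\title[Bubbles and braids in the Hénon family]{Isolated bubbles and non-horseshoe braids in the Hénon family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the no-bubble conjecture of Sterling, Dullin and Meiss: some periodic orbits of the area-preserving Hénon family cannot be continued to the anti-integrable limit. These orbits have pseudo-Anosov braid types that do not occur in Smale's horseshoe, contrary to the prediction of the pruning front conjecture, and they survive a small dissipation.
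\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This paper is about the way in which the Hénon family builds its horseshoe.

\begin{question}\label{q:basic}
Does every periodic orbit of a real Hénon map come from the horseshoe?
\end{question}

We consider the orientation-preserving maps
$$f_{k,b}(x,y)=(x^2-k-by,\ x),\qquad k\in\R,\quad 0<b\le 1 .$$
The Jacobian is $b$, so $f_{k,1}$ preserves area. An orbit has the form $z_n=(x_n,x_{n-1})$, where the sequence $\bx=(x_n)_{n\in\Z}$ satisfies
\begin{equation}\label{eq:henon}
x_{n+1}+bx_{n-1}=x_n^2-k .
\end{equation}
Let $\cO\subset\R\times(0,1]\times\ell^\infty(\Z)$ be the set of all $(k,b,\bx)$ satisfying \eqref{eq:henon}, with the topology given by the supremum norm on $\ell^\infty(\Z)$. For $k\ge10$ the bounded orbits of $f_{k,b}$ form a Smale horseshoe \cite{DN}. The limit $k\to+\infty$ is called the \emph{anti-integrable limit} \cite{AA,SM}.

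Question \ref{q:basic} has two classical readings. One can ask whether an orbit can be followed, as the parameters vary, until it becomes an orbit of the horseshoe. Or one can ask only whether the horseshoe has an orbit that is braided in the same way. We describe both below, after a look at the degenerate case $b=0$.

\subsection{Quadratic maps of the line}
For $P(x)=x^2-k$ the answer is positive: periodic orbits are created, and never destroyed, as $k$ increases \cite{MT}. What we shall need from dimension one is much more elementary. Say that a real sequence $(u_n)$ has a \emph{descent} at $n$ if $u_n>0>u_{n+1}$. The next proposition says that no orbit of $P$ oscillates around a given orbit faster than the shift of that orbit does.

\begin{prop}\label{prop:1d}
Let $k>0$ and let $(x_n)$, $(x'_n)$ be orbits of $P$. Assume that $(x_n)$ is bounded and contains no fixed point. Then for every $N$, the number of descents of $(x'_n-x_n)$ in $[0,N]$ is at most the number of descents of $(x_{n+1}-x_n)$ in $[0,N+1]$.
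\end{prop}

\begin{proof}
Let $\xi_-<0<\xi_+$ be the fixed points of $P$. By assumption $x_n<\xi_+$ and $x_n\neq\xi_-$ for all $n$. If $x_m<\xi_-$, then $x_{m+1}\in(\xi_-,\xi_+)$, and on this interval $P(x)<x$. So $(x_{n+1}-x_n)$ has a descent at every $m$ such that $x_m<\xi_-$.

Now suppose that $(x'_n-x_n)$ has a descent at $n$. Since $x'_{n+1}-x_{n+1}=(x'_n+x_n)(x'_n-x_n)$, we have $x_n<x'_n<-x_n$, so $x_n<0$. Either $x_n<\xi_-$, or $\xi_-<x_n<0$ and then $x_{n+1}<\xi_-$. In both cases some $m\in\{n,n+1\}$ satisfies $x_m<\xi_-$. A sequence cannot have descents at two consecutive times, so the assignment $n\mapsto m$ is injective.
\end{proof}

\subsection{Antimonotonicity}
Monotonicity is lost when $b\ne0$. Kan, Koçak and Yorke \cite{KKY} showed that near a generic dissipative homoclinic tangency, periodic orbits are both created and destroyed. For $b=1$, Dullin, Meiss and Sterling \cite{DMS} found a different mechanism. The twist of the elliptic fixed point changes sign at $k=9/16$, and just after this value the fixed point emits periodic orbits towards decreasing $k$.

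This does not answer Question \ref{q:basic}. A branch of orbits that starts in the wrong direction may turn around later, as the branch of rotation number $3/10$ does. In any case it remains attached to the fixed point, which does reach the horseshoe.

\subsection{The no-bubble conjecture}
Continuation from the anti-integrable limit is a standard way to compute periodic orbits and to assign symbolic codes to them. Sterling, Dullin and Meiss conjectured in 1999 that, in the conservative case, no orbit is out of its reach.

\begin{conjecture}[{\cite[Conjecture 1]{SDM}}]\label{conj:bubble}
Every orbit of the area-preserving Hénon family is continuously connected to the anti-integrable limit.
\end{conjecture}

Two comments explain what has to be done to refute it.
\begin{enumerate}
\item The connection is allowed to switch branches at bifurcations, including those where the period changes. So a closed loop of orbits of a given period is not yet a counterexample. As stressed in \cite[\S3]{SDM}, such a loop generically has infinitely many descendants, and none of them may reach the horseshoe.
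\item Every such chain of branches is a path in $\cO$. It is therefore enough to find a connected component of $\cO$ that meets $\{b=1\}$ and avoids $\{k\ge10\}$.
\end{enumerate}

\subsection{Pruning}
The second reading of Question \ref{q:basic} is related to the pruning front conjecture of Cvitanović \cite{CGP,Cv}. In the topological form given to it by de Carvalho and Hall \cite{dC,dCH}, it says that a Hénon map is, after collapsing dynamically trivial parts, a horseshoe from which some orbits have been removed by an isotopy. It predicts in particular that every pseudo-Anosov braid type of $f_{k,b}$ occurs in the horseshoe. Versions of the conjecture were proved by Ishii for Lozi maps \cite{Is}, by Mendoza for some hyperbolic Hénon maps \cite{Me}, and by Boroński and Štimac for a positive measure set of strongly dissipative Hénon maps \cite{BS}.

\subsection{Results and outline}
We answer Question \ref{q:basic} negatively in both readings. For every transcendental $k\in(9/16,5/4)$, the elliptic fixed point of $f_{k,1}$ is accumulated by periodic orbits that cannot be connected to the horseshoe, even through non-periodic orbits or dissipative maps (Theorem \ref{thm:bubble}). Thus Conjecture \ref{conj:bubble} is false. The braid types of these orbits are pseudo-Anosov and are not horseshoe braid types, and they occur on an open set of parameters $(k,b)$ (Theorem \ref{thm:braid}).

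In \S\ref{sec:obstruction} we turn Proposition \ref{prop:1d} into an inequality between linking numbers, and show that a suitable violation of it persists along a whole component of $\cO$. In \S\ref{sec:construction} we produce such a violation, from the reversed twist of \cite{DMS} and the badly ordered orbits of Boyland and Hall \cite{BH}.

\section{An obstruction to continuation}\label{sec:obstruction}

\subsection{Linking numbers and braid types}
We identify $\R^2$ with $\C$ and measure arguments in turns, so that they lie in $\R/\Z$. Let $D\subset\C$ be an open topological disk, possibly the whole plane, and let $X(D)$ be the space of pairs of distinct points of $D$. It is connected, and its fundamental group is generated by a loop along which one point turns once around the other. So if $g:D\to\C$ is an orientation-preserving embedding, the function
$$(z,z')\longmapsto \arg\frac{g(z')-g(z)}{z'-z}$$
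has a continuous lift $\Lambda_g:X(D)\to\R$, unique up to an integer. If $g$ is joined to the inclusion by a path of embeddings $g_t$, one can take for $\Lambda_g(z,z')$ the variation of $\arg(g_t(z')-g_t(z))$.

Assume now that $g(D)=D$, and let $(z_n)$ be an orbit of minimal period $q\ge2$. For $0<j<q$ put
$$\lk_j=\frac1q\sum_{n=0}^{q-1}\Lambda_g(z_n,z_{n+j})\in\frac1q\Z .$$
These numbers are the relative rotation rates of Solari and Gilmore \cite{SG}.

The \emph{braid type} of the orbit is the class of $g$ up to isotopy relative to the orbit and orientation-preserving conjugacy. An orientation-reversing conjugacy gives its \emph{mirror image}. By the Nielsen--Thurston classification, a braid type is of finite order, reducible, or pseudo-Anosov (see \cite{Bo}).

\begin{lem}\label{lem:invariance}
Up to adding the same integer to all its entries, the vector $(\lk_j)_{0<j<q}$ depends only on the braid type. Passing to the mirror image changes its sign.
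\end{lem}

\begin{proof}
Along an isotopy relative to the orbit, $\Lambda_g$ can be chosen to vary continuously, so the integers $q\lk_j$ are constant. If $g'=hgh^{-1}$ with $h$ orientation-preserving, then
$$\Lambda_{g'}(hz,hz')=\Lambda_g(z,z')+\Lambda_h(gz,gz')-\Lambda_h(z,z')+m$$
for a constant $m\in\Z$, and the terms $\Lambda_h$ cancel in the sum over the orbit. Finally, conjugating by $z\mapsto\bar z$ replaces $\Lambda_g$ by its opposite.
\end{proof}

\begin{lem}\label{lem:pA}
Suppose that $\lk_1=p/q$ with $p$ and $q$ coprime, and that the numbers $\lk_j$ are not all equal. Then the braid type is pseudo-Anosov.
\end{lem}

\begin{proof}
A braid type of finite order is represented by a rotation, for which all the $\lk_j$ are equal.

If the braid type is reducible, consider the outermost reducing curves. After an isotopy, $g$ permutes cyclically $q'$ disjoint disks that cover the orbit, with $1<q'<q$. The points $z_0$ and $z_1$ lie in distinct disks $D_0$ and $D_1$. On the simply connected set $D_0\times D_1$ the function $\arg(z'-z)$ has a continuous lift $\varphi$. The function
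$$\sum_{n=0}^{q'-1}\Lambda_g(g^nz,g^nz')-\varphi(g^{q'}z,g^{q'}z')+\varphi(z,z')$$
is continuous and integer-valued there, so it is a constant $m$. Summing along the orbit gives $\lk_1=m/q'$. This is impossible since $p/q$ is in lowest terms.
\end{proof}

\subsection{Linking numbers for Hénon maps}\label{subs:henon}
Let $f=f_{k,b}$. For $z=(x,y)$ and $z'=(x',y')$ we have
$$f(z')-f(z)=A_{x+x',b}\,(z'-z),\qquad\text{where } A_{c,b}=\begin{pmatrix}c&-b\\1&0\end{pmatrix}.$$
The matrix $A_{c,b}$ has positive determinant and sends $(0,1)$ to $(-b,0)$. Its action on arguments therefore has a unique lift $F_{c,b}:\R\to\R$ with $F_{c,b}(1/4)=1/2$. This lift is increasing, commutes with $t\mapsto t+1/2$, and depends continuously on $(c,b)$. From now on we normalize linking numbers of $f$ by taking $\Lambda_f(z,z')=F_{x+x',b}(t)-t$, where $t$ is any argument of $z'-z$.

Let $(k,b,\bx)\in\cO$, and let $j\ge1$ be such that $z_j\ne z_0$. Choose real arguments $t^j_n$ of the vectors $z_{n+j}-z_n$ so that
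\begin{equation}\label{eq:angles}
t^j_{n+1}=F_{x_n+x_{n+j},\,b}(t^j_n)\qquad(n\in\Z).
\end{equation}
If the orbit has minimal period $q>j$, then $t^j_n-n\lk_j$ is periodic in $n$. The following is the usual Sturm count (compare \cite{An}).

\begin{lem}\label{lem:sturm}
Suppose that $t^j_n/n$ has a limit $\lambda$ as $n\to+\infty$. Then $0\le\lambda\le1/2$. If moreover $x_{n+j}-x_n$ never vanishes, the number of its descents in $[0,N]$ is $\lambda N+o(N)$.
\end{lem}

\begin{proof}
Define $m_n\in\Z$ by $t^j_n-m_n/2\in(-1/4,1/4]$. By \eqref{eq:angles} we have $t^j_{n+1}-m_n/2\in(0,1/2]$, so $m_{n+1}-m_n\in\{0,1\}$. Since $m_n/n\to2\lambda$, the first assertion follows. The first coordinate $x_{n+j}-x_n$ of $z_{n+j}-z_n$, when it is non-zero, has the sign of $(-1)^{m_n}$. So the sign changes are the times at which $m_n$ increases, and every second one is a descent.
\end{proof}

\subsection{Invariance under continuation}
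A linking number can change, or lose its meaning, when two points of an orbit collide. We now single out a situation where no collision can happen.

\begin{defi}
Let $a\ge2$ be an integer and let $\rho,\ell\in\R$. We denote by $\cB(a,\rho,\ell)$ the set of $(k,b,\bx)\in\cO$ such that
\begin{enumerate}
\item $\inf_n|z_{n+1}-z_n|>0$ and $\inf_n|z_{n+a}-z_n|>0$;
\item the sequences $t^1_n-n\rho$ and $t^a_n-n\ell$ are bounded.
\end{enumerate}
\end{defi}

This set is invariant under shifting $\bx$. An orbit of minimal period $q>a$ belongs to $\cB(a,\lk_1,\lk_a)$.

\begin{lem}\label{lem:follow}
Let $(k,b,\bx)\in\cO$ and $j\ge1$ satisfy $\inf_n|z_{n+j}-z_n|>0$. There is $\delta>0$ with the following property. Let $(k',b',\bx')\in\cO$ and $M\le N$ be such that $|b'-b|<\delta$ and $|x'_n-x_n|<\delta$ for $M-1\le n\le N+j$. Then $|z'_{n+j}-z'_n|\ge\delta$ for $M\le n\le N$, and the sequences $(t_n)$ and $(t'_n)$ given by \eqref{eq:angles} for these two orbits satisfy
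$$\big|(t'_N-t'_M)-(t_N-t_M)\big|<1 .$$
\end{lem}

\begin{proof}
By uniform continuity there is $\e\in(0,1/4)$ such that $|F_{c',b'}(t')-F_{c,b}(t)|<1/4$ whenever $|c|\le2\|\bx\|_\infty$ and $c',b',t'$ are within $\e$ of $c,b,t$. Take $\delta<\e/2$ so small that for $M\le n\le N$ the vector $z'_{n+j}-z'_n$ has length at least $\delta$, and $t'_n-t_n$ is within $\e$ of an integer $p_n$. By \eqref{eq:angles}, $t'_{n+1}-t_{n+1}$ is then within $1/4$ of $p_n$. Hence $p_n$ does not depend on $n\in[M,N]$.
\end{proof}

\begin{prop}\label{prop:clopen}
If $\ell\ne\rho$ and $a\rho\notin\Z$, then $\cB=\cB(a,\rho,\ell)$ is open and closed in $\cO$.
\end{prop}

\begin{proof}
Lemma \ref{lem:follow} shows that $\cB$ is open. It also shows that a point $(k,b,\bx)$ of the closure of $\cB$ belongs to $\cB$ if it satisfies condition (1).

Assume that $(k,b,\bx)$ is in the closure and violates (1). Then some sequence of points of its orbit converges to a point $w$ with $f_{k,b}^a(w)=w$. Let $\by$ be the solution of \eqref{eq:henon} given by the orbit of $w$. Fix $\delta>0$, and pick $(k',b',\bx')\in\cB$ within $\delta$ of $(k,b,\bx)$. Suitable shifts of this one sequence $\bx'$ stay within $2\delta$ of $\by$ on arbitrarily long time intervals.

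Suppose first that $w$ is not fixed. Since $\by$ has period $a$, its sequence $t^1_n$ grows at a mean rate that belongs to $\frac1a\Z$. If $\delta$ is small, Lemma \ref{lem:follow}, applied to $\by$ with $j=1$, shows that this rate is $\rho$. This contradicts $a\rho\notin\Z$.

Suppose now that $w=(y,y)$ is fixed, and put $F=F_{2y,b}$. Let $\e>0$. If $\delta$ is small, then on the long intervals above, the maps appearing in \eqref{eq:angles} for $\bx'$ lie between $F-\e$ and $F+\e$. This holds for both $j=1$ and $j=a$. By monotonicity, $\rho$ and $\ell$ both lie between the translation numbers of $F-\e$ and $F+\e$. Letting $\e\to0$ and using the continuity of the translation number, we get $\rho=\ell$, which is again a contradiction.
\end{proof}

\subsection{The horseshoe}

\begin{thm}\label{thm:obstruction}
If $\ell>\rho$ and $a\rho\notin\Z$, then $\cB=\cB(a,\rho,\ell)$ is a union of connected components of $\cO$, and it is disjoint from $\{k\ge10\}$.
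\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{prop:clopen}. For the second, assume that $(k,b,\bx)\in\cB$ with $k\ge10$. We deform $b$ to $0$ by means of the contraction used in \cite{SM}.

Put $R=1+\sqrt{1+k}$, so that $R^2=k+2R$. By \eqref{eq:henon} we have $\|\bx\|_\infty^2\le k+2\|\bx\|_\infty$. Hence $\|\bx\|_\infty\le R$ and $x_n^2\ge k-2R>1$ for all $n$. Let $s_n$ be the sign of $x_n$, and let $\kappa=(k-2R)^{-1/2}<1$. For $\beta\in[0,1]$ the operator
$$(v_n)\longmapsto\Big(s_n\sqrt{k+v_{n+1}+\beta v_{n-1}}\Big)$$
maps the closed ball of radius $R$ in $\ell^\infty(\Z)$ into itself and is $\kappa$-Lipschitz there. Its fixed point $\bx^\beta$ depends continuously on $\beta$, and $\bx^b=\bx$. By connectedness, $(k,\beta,\bx^\beta)\in\cB$ for all $\beta\in(0,1]$. The sequence $\bx^0$ is a bounded orbit of $P(x)=x^2-k$, with signs $s_n$ and with $|x^0_n|>1$.

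We claim that $\inf_n|x^0_{n+j}-x^0_n|>0$ for $j\in\{1,a\}$. If not, by the continuity of $P$ there are arbitrarily long intervals on which $|x^0_{n+j}-x^0_n|<2$, and hence $s_{n+j}=s_n$. Put $u_n=x_{n+j}-x_n$. We have $(x_{n+j}+x_n)u_n=u_{n+1}+bu_{n-1}$, so on these intervals
$$|u_n|\le\kappa\max(|u_{n-1}|,|u_{n+1}|).$$
Thus $z_{n+j}-z_n$ becomes arbitrarily small in the middle of these intervals. This contradicts the definition of $\cB$ and proves the claim.

It follows that for small $\beta>0$, the numbers $x^\beta_{n+j}-x^\beta_n$ and $x^0_{n+j}-x^0_n$ are non-zero and have the same sign, for all $n$ and for $j\in\{1,a\}$. By Lemma \ref{lem:sturm}, the descents of $(x^0_{n+1}-x^0_n)$ have density $\rho$, and those of $(x^0_{n+a}-x^0_n)$ have density $\ell$. Proposition \ref{prop:1d} gives $\ell\le\rho$, contrary to the assumption.
\end{proof}

\section{Construction of bubbles}\label{sec:construction}

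In \S\S\ref{subs:twist}--\ref{subs:disproof} we fix a transcendental number $k\in(9/16,5/4)$ and write $f=f_{k,1}$. We look for periodic orbits to which Theorem \ref{thm:obstruction} applies.

\subsection{The twist at the elliptic fixed point}\label{subs:twist}
The point $(c,c)$ with $c=1-\sqrt{1+k}$ is fixed, and $-1/2<c<-1/4$. Write $c=\cos\alpha$ with $\pi/2<\alpha<2\pi/3$. The linear change of variables
$$re^{i\phi}\longmapsto\big(c+r\cos\phi,\ c+r\cos(\phi-\alpha)\big)$$
has determinant $\sin\alpha>0$, and it turns the differential of $f$ at $(c,c)$ into multiplication by $e^{i\alpha}$. This multiplier is not a root of unity of order at most $4$. So the Birkhoff normal form \cite[\S23]{SiM} provides a real-analytic coordinate $\zeta=re^{i\phi}$, tangent to the previous one and preserving area up to a constant factor, in which
\begin{equation}\label{eq:normal}
f^{\pm1}(\zeta)=\zeta\, e^{\pm i(\alpha+\tau|\zeta|^2)}+O(|\zeta|^4).
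\end{equation}
The sign of $\tau$ is known from \cite{DMS}. Since everything depends on it, we give the computation.

\begin{lem}\label{lem:twist}
We have $\displaystyle\tau=-\frac{1+4c}{8(1-c)(1+2c)\sin\alpha}>0$.
\end{lem}

\begin{proof}
The function $U=x-c$ satisfies $U\circ f+U\circ f^{-1}-2cU=U^2$, and its linear part is $r\cos\phi$. Using \eqref{eq:normal} and comparing terms of degree two, we find that its quadratic part is $r^2(c_0+c_2\cos2\phi)$, where
$$(2-2c)\,c_0=\tfrac12,\qquad(2\cos2\alpha-2c)\,c_2=\tfrac12 .$$
Note that $\cos2\alpha-c=-(1-c)(1+2c)$. Next we compare the coefficients of $r^3\cos\phi$. The cubic part of $U$ contributes nothing to this coefficient, so
$$-2\tau\sin\alpha=2c_0+c_2=\frac{1+4c}{4(1-c)(1+2c)} .$$
The right hand side is negative for $-1/2<c<-1/4$.
\end{proof}

Put $\theta=\phi/2\pi$ and $\omega=\alpha/2\pi\in(1/4,1/3)$. In the coordinates $(\theta,r)$, a lift of $f$ sends the angle $\theta$ to
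\begin{equation}\label{eq:advance}
\theta+\omega+\eta(\theta,r),\qquad\text{where }\ \eta=\frac{\tau}{2\pi}r^2+O(r^3),\quad \frac{\partial\eta}{\partial r}=\frac\tau\pi r+O(r^2).
\end{equation}
Since $\tau\ne0$, Moser's theorem \cite[\S\S32--34]{SiM} shows that every neighborhood of the fixed point contains an invariant curve around it, which is an analytic graph $r=r(\theta)$. Let $D$ be the open disk bounded by such a curve. We take it so small that, on $\overline D$ minus the fixed point,
\begin{equation}\label{eq:small}
\frac{\partial\eta}{\partial r}>0\qquad\text{and}\qquad\omega<\omega+\eta<\frac13 .
\end{equation}

\subsection{Badly ordered orbits}
Consider a periodic orbit of a twist map of the annulus, and let $(\theta_n)$ be the angles along a lifted orbit. The orbit is \emph{of type} $(p,q)$ if $p$ and $q$ are coprime, its period is $q$, and $\theta_{n+q}=\theta_n+p$. It is a \emph{Birkhoff orbit} if, for all $0<j<q$ and $m\in\Z$, the sequence $\theta_{n+j}-\theta_n-m$ is either always positive or always negative. Otherwise we call it \emph{badly ordered}. Invariant circles are always assumed to be homotopically non-trivial. We use three classical results.

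\begin{enumerate}
\item[(a)] (Birkhoff, see \cite{He}.) The invariant circles of an area-preserving twist diffeomorphism of the closed annulus are graphs with a uniform Lipschitz constant. Their rotation numbers form a closed set.
\item[(b)] (Boyland and Hall \cite{BH}.) Suppose that some irrational number between the boundary rotation numbers of such a map is not the rotation number of an invariant circle. Then there is a badly ordered orbit of some type $(p,q)$.
\item[(c)] (Ushiki \cite{Us}.) A diffeomorphism of $\R^2$ which extends to a holomorphic automorphism of $\C^2$ has no saddle connection. That is, an unstable branch of a saddle fixed point is never a stable branch of the same or another saddle fixed point.
\end{enumerate}

The transcendence of $k$ enters only through the next lemma.

\begin{lem}\label{lem:nondegenerate}
For every $N\ge1$, the map $f^N$ has finitely many fixed points, and none of them has an eigenvalue $\pm1$.
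\end{lem}

\begin{proof}
Let $V\subset\C\times\C^N$ be the set of pairs $(k',\bx)$ where $\bx$ is a complex $N$-periodic solution of $x_{n+1}+x_{n-1}=x_n^2-k'$. On $V$ we have $\|\bx\|_\infty\le1+\sqrt{1+|k'|}$. So the projection $V\to\C$ is proper, and its fibers are finite. Since $V$ is defined by $N$ equations, each of its irreducible components is a curve that projects onto $\C$.

Over $k'=10$ we have $|x_n|>1$ for all $n$. The linearized equation $u_{n+1}+u_{n-1}=2x_nu_n$ then has no non-zero bounded solution, so $\pm1$ is not an eigenvalue. The subvariety of $V$ where $\pm1$ is an eigenvalue thus contains no component of $V$, hence it is finite. It is defined over $\mathbb Q$, so its points have algebraic coordinates.
\end{proof}

\begin{prop}\label{prop:badly}
The disk $D$ contains a badly ordered periodic orbit.
\end{prop}

\begin{proof}
Choose a second invariant analytic graph inside $D$, so close to the fixed point that its rotation number is smaller than that of $\partial D$. This is possible by \eqref{eq:advance} and \eqref{eq:small}. Let $\mathcal A$ be the closed annulus between the two curves. A change of variables of the form $(\theta,r)\mapsto(\vartheta(\theta),\varrho(\theta,r))$ turns $f|_{\mathcal A}$ into an area-preserving twist diffeomorphism of $\R/\Z\times[0,1]$. By (a) and (b), it is enough to show that no invariant circle $\Gamma\subset\mathcal A$ has a rational rotation number.

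Assume the contrary, so that some iterate $f^N$ has a fixed point on $\Gamma$. By Lemma \ref{lem:nondegenerate} it has finitely many. Hence there is an invariant open arc $\gamma\subset\Gamma$ whose points converge under $f^{-N}$ to one endpoint $Q_-$, and under $f^N$ to the other endpoint $Q_+$.

Since $\Gamma$ is a Lipschitz graph, the half-lines tangent to $\gamma$ at $Q_-$ form a non-empty compact set of half-lines contained in an open half-plane. This set is invariant under $Df^N(Q_-)$, which therefore cannot be conjugate to a non-trivial rotation. By Lemma \ref{lem:nondegenerate}, $Q_-$ is a saddle, and the same holds for $Q_+$. So $\gamma$ is a saddle connection for $f^N$, in contradiction with (c).
\end{proof}

\subsection{Their linking numbers}

\begin{prop}\label{prop:linking}
Consider a badly ordered orbit of type $(p,q)$ in $D$. Then $\lk_1=p/q\in(\omega,1/3)$, and there is an integer $a$ with $1<a<q$ such that $\lk_a>\lk_1$.
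\end{prop}

\begin{proof}
By \eqref{eq:small} we may use $\eta$ instead of $r$ as a radial coordinate. This conjugates $f|_D$, preserving orientation, to a homeomorphism $g$ of a star-shaped disk $D'$. In polar coordinates $(\theta,\eta)$ put
$$S_t(\theta,\eta)=\big(\theta+t(\omega+\eta),\ \eta\big).$$
By \eqref{eq:advance}, the homeomorphism $\Phi=g\circ S_1^{-1}$ from $S_1(D')$ to $D'$ fixes the origin and preserves $\theta$. So it is increasing along each ray. We join the inclusion of $D'$ to $g$ by a path of embeddings in two stages. The \emph{shear stage} is $S_t$, $0\le t\le1$. The \emph{radial stage} is $((1-t)\,\mathrm{id}+t\Phi)\circ S_1$, $0\le t\le1$.

Following the orbit along this path, with one unit of time for each iterate, gives a $q$-periodic curve $Z(t)$ in $\C\setminus\{0\}$. It winds $p$ times around $0$ in one period. Fix $0<j<q$ and put $w(t)=Z(t+j)/Z(t)$, a closed curve that avoids $0$ and $1$. Let $\nu_j$ be its winding number around $1$. Since $Z(t+j)-Z(t)=Z(t)(w(t)-1)$, the linking numbers of $g$ for this path of embeddings are
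\begin{equation}\label{eq:lk}
\lk_j=\frac{p+\nu_j}{q}.
\end{equation}

Let $s(t)$ be the continuous argument of $w(t)$ such that $s(n)=\theta_{n+j}-\theta_n$. It is $q$-periodic. During a radial stage, $s$ is constant. During a shear stage, $|w|$ is constant, and $s$ is affine with a slope of the same sign as $|w|-1$.

When $s(t)$ is an integer, $w(t)$ is a positive real number different from $1$. If $w(t)>1$, then $s$ crosses this integer upwards. This is clear inside a shear stage. If $t$ belongs to a radial stage, then $w>1$ throughout that stage, so $s$ is strictly increasing in both adjacent shear stages. In the same way, if $w(t)<1$ then $s$ crosses the integer downwards.

Thus $w$ always crosses the half-line $(1,+\infty)$ from below to above, and $\nu_j$ is the number of upward crossings of integers by $s$ in one period. As $s$ is periodic, we conclude that $\nu_j\ge0$, and that $\nu_j>0$ if and only if $s$ takes an integer value.

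For $j=1$, \eqref{eq:small} shows that $s$ stays in $(\omega,1/3)$. So $\nu_1=0$, and $p/q\in(\omega,1/3)$. Since the orbit is badly ordered, there is $j=a$ for which $s$ takes an integer value. Then $a\ne1$ and $\nu_a>0$.

Finally, by Lemma \ref{lem:invariance} the numbers \eqref{eq:lk} differ by a common integer from those normalized as in \S\ref{subs:henon}. This integer is zero, because both values of $\lk_1$ lie in $[0,1/2]$ (Lemma \ref{lem:sturm}).
\end{proof}

\subsection{Disproof of Conjecture \ref{conj:bubble}}\label{subs:disproof}

\begin{thm}\label{thm:bubble}
Let $k\in(9/16,5/4)$ be transcendental. Every neighborhood of the elliptic fixed point of $f_{k,1}$ contains a periodic orbit whose connected component in $\cO$ does not meet the horseshoe region $\{k\ge10\}$. Infinitely many distinct components arise in this way. In particular, Conjecture \ref{conj:bubble} is false.
\end{thm}

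\begin{proof}
Choose $D$ inside the given neighborhood, and take the orbit and the integer $a$ provided by Propositions \ref{prop:badly} and \ref{prop:linking}. Put $\rho=\lk_1=p/q$ and $\ell=\lk_a$. Then $\ell>\rho$. Also $a\rho\notin\Z$, because $p$ and $q$ are coprime and $0<a<q$. By Theorem \ref{thm:obstruction}, the component of the orbit is contained in $\cB(a,\rho,\ell)$ and avoids $\{k\ge10\}$.

On this component the mean growth rate of $t^1_n$ is constant, equal to $\rho$. As $D$ shrinks, $\rho$ tends to $\omega$ while remaining larger than $\omega$. So we obtain infinitely many components.
\end{proof}

\subsection{Braid types and dissipative maps}
By a \emph{horseshoe braid type} we mean the braid type of a periodic orbit of the orientation-preserving Smale horseshoe, that is, of $f_{10,1}$.

\begin{thm}\label{thm:braid}
There is an open subset $\mathcal U$ of $\R\times(0,1]$, containing $(k,1)$ for every transcendental $k\in(9/16,5/4)$, with the following property. For every $(k,b)\in\mathcal U$ the map $f_{k,b}$ has a periodic orbit such that:
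\begin{enumerate}
\item its braid type is pseudo-Anosov;
\item neither this braid type nor its mirror image is a horseshoe braid type;
\item its connected component in $\cO$ does not meet $\{k\ge10\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Start from one of the orbits used for Theorem \ref{thm:bubble}. By Lemma \ref{lem:nondegenerate} and the implicit function theorem, it persists for all nearby $(k,b)$, with the same period $q$ and the same linking numbers. Let $\mathcal U$ be the union of these neighborhoods. Assertion (1) follows from Lemma \ref{lem:pA}, and (3) from Theorem \ref{thm:obstruction}.

For (2), suppose that an orbit of $f_{10,1}$ has this braid type or its mirror image, and let $\lk'_j$ be its linking numbers. By Lemma \ref{lem:invariance} we have $\lk'_j=m\pm\lk_j$, with a sign and an integer $m$ that do not depend on $j$. Now $\lk_1\in(1/4,1/3)$, while $\lk'_1\in[0,1/2]$ by Lemma \ref{lem:sturm}. So the sign is $+$ and $m=0$. The horseshoe orbit then belongs to $\cB(a,\lk_1,\lk_a)$, which contradicts Theorem \ref{thm:obstruction}.
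\end{proof}

\subsection{Concluding remarks}

\subsubsection{}
On the basis of numerical evidence, it was suggested in \cite[\S3]{SDM} that isolated bubbles exist in dissipative Hénon families. Theorem \ref{thm:braid} proves this for every Jacobian $b<1$ close enough to $1$. Our argument does not reach strongly dissipative or orientation-reversing maps, and it says nothing about pruning for the classical Hénon attractor.

\subsubsection{}
The obstruction is specific to real orbits. The proof of Lemma \ref{lem:nondegenerate} shows that every periodic orbit of the area-preserving family can be continued to the anti-integrable limit through complex orbits.

\begin{thebibliography}{99}

\bibitem{An} S. B. Angenent, \emph{The periodic orbits of an area preserving twist map}, Comm. Math. Phys. 115 (1988), 353--374.

\bibitem{AA} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Physica D 43 (1990), 199--219.

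\bibitem{BS} J. Boroński and S. Štimac, \emph{The pruning front conjecture, folding patterns and classification of Hénon maps in the presence of strange attractors}, preprint (2023).

\bibitem{Bo} P. Boyland, \emph{Topological methods in surface dynamics}, Topology Appl. 58 (1994), 223--298.

\bibitem{BH} P. Boyland and G. R. Hall, \emph{Invariant circles and the order structure of periodic orbits in monotone twist maps}, Topology 26 (1987), 21--35.

\bibitem{dC} A. de Carvalho, \emph{Pruning fronts and the formation of horseshoes}, Ergodic Theory Dynam. Systems 19 (1999), 851--894.

\bibitem{dCH} A. de Carvalho and T. Hall, \emph{How to prune a horseshoe}, Nonlinearity 15 (2002), R19--R68.

\bibitem{Cv} P. Cvitanović, \emph{Periodic orbits as the skeleton of classical and quantum chaos}, Physica D 51 (1991), 138--151.

\bibitem{CGP} P. Cvitanović, G. Gunaratne and I. Procaccia, \emph{Topological and metric properties of Hénon-type strange attractors}, Phys. Rev. A 38 (1988), 1503--1520.

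\bibitem{DN} R. Devaney and Z. Nitecki, \emph{Shift automorphisms in the Hénon mapping}, Comm. Math. Phys. 67 (1979), 137--146.

\bibitem{DMS} H. R. Dullin, J. D. Meiss and D. Sterling, \emph{Generic twistless bifurcations}, Nonlinearity 13 (2000), 203--224.

\bibitem{He} M. Herman, \emph{Sur les courbes invariantes par les difféomorphismes de l'anneau, Vol. 1}, Astérisque 103--104 (1983).

\bibitem{Is} Y. Ishii, \emph{Towards a kneading theory for Lozi mappings I}, Nonlinearity 10 (1997), 731--747.

\bibitem{KKY} I. Kan, H. Koçak and J. A. Yorke, \emph{Antimonotonicity: concurrent creation and annihilation of periodic orbits}, Ann. of Math. 136 (1992), 219--252.

\bibitem{Me} V. Mendoza, \emph{Proof of the pruning front conjecture for certain Hénon parameters}, Nonlinearity 26 (2013), 679--690.

\bibitem{MT} J. Milnor and W. Thurston, \emph{On iterated maps of the interval}, in Dynamical Systems, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

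\bibitem{SiM} C. L. Siegel and J. K. Moser, \emph{Lectures on Celestial Mechanics}, Springer, 1971.

\bibitem{SG} H. G. Solari and R. Gilmore, \emph{Relative rotation rates for driven dynamical systems}, Phys. Rev. A 37 (1988), 3096--3109.

\bibitem{SDM} D. Sterling, H. R. Dullin and J. D. Meiss, \emph{Homoclinic bifurcations for the Hénon map}, Physica D 134 (1999), 153--184.

\bibitem{SM} D. Sterling and J. D. Meiss, \emph{Computing periodic orbits using the anti-integrable limit}, Phys. Lett. A 241 (1998), 46--52.

\bibitem{Us} S. Ushiki, \emph{Sur les liaisons-cols des systèmes dynamiques analytiques}, C. R. Acad. Sci. Paris Sér. A 291 (1980), 447--449.

\end{thebibliography}

\end{document}
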